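\documentclass{article}
\usepackage{amsmath,amssymb}
\title{The complexity of choosability in $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em $k$-choosable} if it can be properly colored from any lists
of $k$ colors placed on its vertices. We study the problem of deciding, given
$k$ and a graph with no induced copy of a fixed graph $H$, whether the graph
is $k$-choosable. We prove that this problem is $\Pi_2^p$-complete whenever
$H$ is not an induced subgraph of $K_{1,3}$, $P_1+P_3$ or $P_4$. This answers
a question of Golovach, Johnson, Paulusma and Song. The main step is that the
problem is $\Pi_2^p$-complete for graphs with independence number three, even
when the number $n$ of vertices is at most $2\chi+n^{\delta}$. In contrast,
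choosability is known to coincide with colorability when the independence
number is two, and when $n\le 2\chi+1$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A {\em list assignment} $L$ gives
each vertex $v$ of a graph $G$ a set $L(v)$ of colors, and an
{\em $L$-coloring} is a proper coloring in which every vertex receives a color
from its own list. For a set $S$ of vertices we write $L(S)$ for the union of
their lists. Given a function $f$ on $V(G)$, the graph is {\em $f$-choosable}
if it has an $L$-coloring whenever $|L(v)|=f(v)$ for all $v$. The
{\em choice number} $ch(G)$ is the least constant $k$ for which $G$ is
$k$-choosable. A graph is {\em $H$-free} if none of its induced subgraphs is
isomorphic to $H$. We write $P_r$ for the path on $r$ vertices, and use $+$
for disjoint union.

Choosability was introduced by Vizing~\cite{V} and by Erd\H{o}s, Rubin and
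Taylor~\cite{ERT}, who placed it at the second level of the polynomial
hierarchy (see~\cite{GJ} for the terminology). The basic decision problem is
the following.

\vspace{3mm}
\noindent
{\bf CHOOSABILITY}\\
INSTANCE: A graph $G$ and a positive integer $k$.\\
QUESTION: Is $ch(G)\le k$?

\vspace{3mm}
\noindent
This problem belongs to $\Pi_2^p$, so only hardness has to be proved in what
follows. For every fixed $k\ge3$ it is $\Pi_2^p$-complete for bipartite
graphs~\cite{GT} and for graphs of maximum local edge-connectivity
$k$~\cite{BB}. For $k=3$ and $k=4$ it is $\Pi_2^p$-complete for planar
graphs~\cite{G}. Golovach, Heggernes, van 't Hof and Paulusma obtained the
following classification for $H$-free graphs.

\begin{theo}[\cite{GHHP}]
\label{t11}
Let $H\notin\{K_{1,3},P_1+P_2,P_1+P_3,P_4\}$. For $H$-free graphs,
{\bf CHOOSABILITY} is solvable in polynomial time if
$H\in\{P_1,2P_1,3P_1,P_2,P_3\}$, and is NP-hard otherwise.
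\end{theo}

Thus the NP-hard cases in Theorem~\ref{t11} are the graphs $H$ which are not
induced subgraphs of $K_{1,3}$, $P_1+P_3$ or $P_4$. Golovach, Johnson,
Paulusma and Song~\cite[Open Problem 6]{GJPS} asked whether all these cases
are $\Pi_2^p$-hard. The results quoted above give a positive answer when, for
example, $H$ is not bipartite or not planar. However, they all keep $k$ fixed,
and when $H$ is a disjoint union of paths the problem is fixed-parameter
tractable in $k$~\cite{GHHP}. Hardness for such $H$ must therefore come from
long lists. To our knowledge, $\Pi_2^p$-hardness was not known for any $H$ of
this kind.

We answer the question in the affirmative.

\begin{theo}
\label{t12}
If $H$ is not an induced subgraph of $K_{1,3}$, $P_1+P_3$ or $P_4$, then
{\bf CHOOSABILITY} is $\Pi_2^p$-complete for $H$-free graphs.
\end{theo}

Theorem~\ref{t12} follows from two hardness results, one for dense graphs and
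one for sparse graphs. The first is the main result of the paper.

\begin{theo}
\label{t13}
Fix $\delta>0$. {\bf CHOOSABILITY} is $\Pi_2^p$-complete for graphs $G$ whose
complement has no $4$-cycle as a subgraph, and whose number $n$ of vertices
is at most $2\chi(G)+n^{\delta}$. In particular, it is $\Pi_2^p$-complete for
graphs which are simultaneously $4P_1$-free, $(2P_1+P_2)$-free and
$2P_2$-free.
\end{theo}

\begin{theo}
\label{t14}
For every fixed $g$, deciding whether a bipartite graph of girth at least $g$
is $3$-choosable is $\Pi_2^p$-complete.
\end{theo}

Theorem~\ref{t13} should be compared with the following theorem, which was
conjectured by Ohba.

\begin{theo}[\cite{NRW}]
\label{t15}
A graph $G$ with at most $2\chi(G)+1$ vertices satisfies $ch(G)=\chi(G)$.
\end{theo}

So the problem is in NP when $n\le2\chi+1$, and it is $\Pi_2^p$-complete when
$n^{\delta}$ further vertices are allowed. Likewise, it is polynomial for
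independence number two and $\Pi_2^p$-complete for independence number three.

Our results do not cover the four graphs excluded in Theorem~\ref{t11}. For
$K_{1,3}$ there is a reason for this. Gravier and Maffray~\cite{GM}
conjectured that $ch(G)=\chi(G)$ for all $K_{1,3}$-free graphs. Hence
extending Theorem~\ref{t12} to $K_{1,3}$ would either refute their conjecture
or collapse the polynomial hierarchy. The next star, $K_{1,4}$, is covered by
Theorem~\ref{t12}.

The difficulty in Theorem~\ref{t13} is that a dense graph with long lists has
far too many list assignments to be controlled by local gadgets alone. We
therefore join the instance to a large complete multipartite graph, which
forces any bad assignment to use at most about $3k/2$ colors. The lists can
then do little more than forbid some independent triples from being color
classes. The choice of the forbidden triples plays the role of the universal
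quantifier.

The paper is arranged as follows. The join is analyzed in Section 2, and the
reduction proving Theorem~\ref{t13} is given in Section 3. In Section 4 we
prove Theorem~\ref{t14} and deduce Theorem~\ref{t12}.

\section{Joins with complete multipartite graphs}

Let $K_{3*a,1*b}$ be the complete multipartite graph with $a$ parts of size
three and $b$ parts of size one. Parts of size three will be called
{\em triples}. We use the following theorem of Ohba, whose case $b=0$ is due
to Kierstead~\cite{K}.

\begin{theo}[\cite{O}]
\label{t21}
$ch(K_{3*a,1*b})=\max\{a+b,\lceil(4a+2b-1)/3\rceil\}$.
\end{theo}

The next lemma is a form of the Small Pot Lemma of Kierstead~\cite{K} and of
Reed and Sudakov~\cite{RS}. We include its proof.

\begin{lemma}
\label{l22}
If $G$ is not $k$-choosable, then there are an assignment $L$ of lists of
size $k$ with no $L$-coloring, and an injection $h:L(V(G))\to V(G)$ such that
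$\gamma\in L(h(\gamma))$ for every color $\gamma$.
\end{lemma}
{\bf Proof}\,
Among the assignments of lists of size $k$ with no coloring, choose $L$ with
$|L(V(G))|$ minimum. Suppose that $h$ does not exist. By Hall's theorem there
is a minimal set $Y$ of colors for which
$V_Y=\{v:L(v)\cap Y\ne\emptyset\}$ has fewer than $|Y|$ elements. By the
minimality of $Y$, all but one of its colors can be matched to vertices whose
lists contain them. This matching covers $V_Y$, and so it colors $V_Y$ with
distinct colors of $Y$.

It follows that some vertex $w$ lies outside $V_Y$. Replace the list of each
vertex of $V_Y$ by $L(w)$. The new assignment uses fewer colors, so it has a
coloring, and this coloring avoids $Y$. Its restriction to $V(G)-V_Y$,
together with the coloring of $V_Y$ above, is an $L$-coloring. This is a
contradiction. $\Box$

\medskip
We also need a version of Theorem~\ref{t21} for lists of slightly different
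sizes, in which the tight condition involves only the sum of the sizes on
each triple. The method of merging pairs of vertices and applying Hall's
theorem is taken from~\cite{K} and~\cite{NWWZ}. In particular, setting aside
some triples to be merged last follows~\cite{NWWZ}.

\begin{lemma}
\label{l23}
Let $R$ be a complete multipartite graph with $m$ parts, of which $a$ have
size three, $p$ have size two, and the rest have size one. Put $M=m+a$. Let
$k$ and $\sigma$ be positive integers with
$$
p\le\sigma,\qquad m+\sigma\le k\le M,\qquad 2k\ge M+4\sigma.
$$
Then $R$ has an $L$-coloring for every list assignment $L$ with the following
properties.
\begin{enumerate}
\item[(a)] $k-\sigma\le|L(v)|\le k$ for every vertex $v$.
\item[(b)] No color lies in all the lists of a part of size two or three.
\item[(c)] The sizes of the three lists of each triple sum to at least $2M$.
\item[(d)] $|L(V(R))|\le 2M-a-3\sigma$.
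\end{enumerate}
\end{lemma}
{\bf Proof}\,
Consider a triple $T=\{v_1,v_2,v_3\}$. Let $\tau$ be the sum of the sizes of
its lists, let $D_i$ be the intersection of the two lists other than
$L(v_i)$, and put
$$
\beta(T)=\max_i\,(|D_i|+|L(v_i)|).
$$
By (b), the sets $D_1,D_2,D_3$ are pairwise disjoint, and $D_i$ is disjoint
from $L(v_i)$. Therefore
\begin{align}
|L(T)|&=\tau-|D_1|-|D_2|-|D_3|\ge 2\tau-3\beta(T),\label{e1}\\
|L(T-v_i)|&=\tau-|D_i|-|L(v_i)|\ge\tau-\beta(T).\label{e2}
\end{align}
To {\em merge $T$ at $i$} is to replace the two vertices of $T-v_i$ by one
vertex, whose list is $D_i$. It suffices to merge some of the triples so that
the resulting lists have a system of distinct representatives.

Put $r_0=k-m$, so that $r_0\le a$. Choose any $r_0$ triples and call them
{\em reserve} triples. Arrange the other triples in nonincreasing order of
$\beta$. Let $r_1$ be the largest $j$ for which the $j$-th of them has
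$\beta\ge k+j$, with $r_1=0$ if there is no such $j$. Call the first $r_1$ of
them {\em leading}, and the rest {\em plain}. Put $r=r_0+r_1\le a$. Since
$k+r_1=m+r$, leading triples have $\beta\ge m+r$ and plain triples have
$\beta\le m+r$.

Merge each leading triple at an index attaining $\beta$. The merged vertex
has a list of size at least $\beta-k\ge r_1$, so these $r_1$ vertices can be
given distinct representatives. Now treat the reserve triples one at a time.
For such a triple, (c), (d) and the equality in~(\ref{e1}) give
$|D_1|+|D_2|+|D_3|\ge a+3\sigma$. Hence the sets $D_i$ of size at least
$\sigma$ contain at least $a$ colors altogether. Fewer than $a$
representatives have been chosen so far. We can therefore merge the triple at
an index $i$ with $|D_i|\ge\sigma$, and give the merged vertex a new
representative from $D_i$. The plain triples are not merged.

There are now $M+(a-r)+p$ vertices. By (c),~(\ref{e1}) and~(\ref{e2}), the
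three lists of a plain triple contain at least
$$
4M-3(m+r)=M+3(a-r)
$$
colors, and any two of them contain at least $2M-(m+r)\ge M$ colors. We
verify Hall's condition $|L(S)|\ge|S|$ for a set $S$ of vertices. In each
case below, we assume that none of the earlier cases applies.
\begin{enumerate}
\item
$S$ contains a part of $R$ of size two. Then
$|L(S)|\ge2(k-\sigma)\ge M+2\sigma$, so we may assume that $|S|>M+2\sigma$.
This implies that $S$ contains a whole plain triple and that
$a-r>\sigma\ge p$. Thus $|L(S)|\ge M+3(a-r)\ge M+(a-r)+p\ge|S|$.
\item
$S$ contains a whole plain triple. Then $|S|\le M+(a-r)\le|L(S)|$.
\item
$S$ contains two vertices of a plain triple. Then $|S|\le M\le|L(S)|$.
\item
$S$ contains both vertices of a leading triple $T$. Then
$|S|\le m+r\le\beta(T)\le|L(S)|$.
\item
$S$ contains both vertices of a reserve triple. Then $|S|\le m+r_0=k$, while
$|L(S)|\ge\sigma+(k-\sigma)=k$.
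\item
$S$ contains a vertex which is not merged. Then
$|S|\le m\le k-\sigma\le|L(S)|$.
\item
All vertices of $S$ are merged. These have distinct representatives by
construction.
\end{enumerate}
Hall's theorem completes the proof. $\Box$

\medskip
For the rest of this section, fix $0<\varepsilon\le1/6$ and an integer
$c\ge5$.

\begin{defi}
\label{d24}
Let $X$ be a graph with $q$ vertices, where $q$ is sufficiently large in
terms of $\varepsilon$ and $c$, and let $t$ be an integer with
$0\le t\le q$. Put $s=q^2$ and $A=q^c$. Choose
$B\in\{A-9s-2,\,A-9s-1,\,A-9s\}$ so that $2A+B+t$ is divisible by $3$, and
put
$$
k=\tfrac23(2A+B+t).
$$
The graph $G(X,t)$ is obtained from disjoint copies of the complement
$\overline X$ and of $K_{3*A,1*B}$ by adding all edges between them.
\end{defi}

Note that $k$ is even, that $k=2A-O(s)$, and that
\begin{equation}
k-(A+B)=\tfrac13(A-B+2t)\ge3s.\label{e3}
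\end{equation}
The graph $G(X,t)$ has $3A+B+q\le4A$ vertices. In any proper coloring of it,
the color classes inside $V(X)$ are cliques of $X$, and their colors appear
nowhere else.

The lists in the next lemma are those which give the lower bound in
Theorem~\ref{t21}.

\begin{lemma}
\label{l25}
Let $\varphi:V(X)\to\{1,2,3\}$. Suppose that $V(X)$ cannot be partitioned
into at most $t$ cliques of $X$, on each of which $\varphi$ takes at most two
values. Then $G(X,t)$ is not $k$-choosable.
\end{lemma}
{\bf Proof}\,
Split a set of $3k/2$ colors into three sets of size $k/2$, and let
$L_1,L_2,L_3$ be their complements. These lists have size $k$, and no color
lies in all three. Give the vertices of each triple the lists $L_1,L_2,L_3$,
give each part of size one the list $L_1$, and give $v\in V(X)$ the list
$L_{\varphi(v)}$. A coloring from these lists needs at least $2A+B$ colors on
$K_{3*A,1*B}$, and at least $t+1$ other colors on $V(X)$. Only $3k/2=2A+B+t$
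colors are available. $\Box$

\begin{lemma}
\label{l26}
Suppose that for every assignment of lists of size $k$ to $V(X)$ which uses
at most $(1+\varepsilon)3k/2$ colors, $V(X)$ can be partitioned into at most
$t$ cliques of $X$, such that the lists on each clique have at least $3q$
colors in common. Then $G(X,t)$ is $k$-choosable.
\end{lemma}
{\bf Proof}\,
Suppose that $G=G(X,t)$ is not $k$-choosable, and take $L$ and $h$ as in
Lemma~\ref{l22}. Let $N=|L(V(G))|$, so that $k\le N\le4A$. We construct an
$L$-coloring. Whenever a color is used, it is deleted from the lists of all
uncolored vertices.

Take a largest family of triples which can be colored with one color each,
using distinct colors. Let $\nu$ be its size. Suppose first that
$\nu\ge2q$, and color $2q$ of these triples in this way. What remains is a
subgraph of $K_{3*(A-2q),1*(B+q)}$, with lists of size at least $k-2q$. We
have $k-2q\ge A+B-q$ by~(\ref{e3}), and
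$$
3(k-2q)\ge4A+2B-6q=4(A-2q)+2(B+q).
$$
Hence Theorem~\ref{t21} completes the coloring.

We may thus assume that $\nu<2q$. Color these $\nu$ triples, and let $C_0$ be
the set of their colors. By the maximality of the family, a color outside
$C_0$ lies in at most two lists of any other triple.

In each of the two cases below we color all of $V(X)$, and possibly some more
vertices. The total number of colors used, including $C_0$, will be at most
$\sigma=3s$, and they will meet at most $\sigma$ parts of $K_{3*A,1*B}$. The
uncolored vertices form a complete multipartite graph $R$, whose parameters
$m,a,p,M$ are defined as in Lemma~\ref{l23}. Then
$$
p\le\sigma,\qquad m\le A+B,\qquad a=A-O(s),\qquad M=3A-O(s).
$$
Recall~(\ref{e3}), $k=2A-O(s)$ and $N\le4A$. Since $q$ is large and
$A\ge q^5$, the numerical hypotheses of Lemma~\ref{l23} hold, and so do (a)
and (d). Property (b) holds for the triples, since $C_0$ has been deleted. It
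remains to check (c), and to check (b) for the parts of size two.

\medskip
\noindent
{\em Case 1: $N\le(1+\varepsilon)3k/2$.}
Partition $V(X)$ as in the hypothesis. There are at most $t\le q$ cliques,
each having at least $3q$ common colors, and $|C_0|<2q$. So we can give the
cliques distinct colors outside $C_0$. Now $p=0$ and $M=2A+B-2\nu$. On each
remaining triple, the sizes of the lists sum to at least
$$
3k-3\nu-2t=2(2A+B)-3\nu\ge2M.
$$
Thus Lemma~\ref{l23} applies.

\medskip
\noindent
{\em Case 2: $N>(1+\varepsilon)3k/2$.}
For a triple $T$ and a color $\gamma$, let $\mu_T(\gamma)\in\{0,1,2,3\}$ be
the number of original lists on $T$ which contain $\gamma$. Choose
$\gamma_1,\ldots,\gamma_s$ independently and uniformly from the $N$ colors.
The mean of $\mu_T(\gamma_i)$ is $3k/N<2/(1+\varepsilon)\le2-\varepsilon$. By
Hoeffding's inequality~\cite{H}, the bound
\begin{equation}
\sum_{i=1}^s\mu_T(\gamma_i)\le(2-\varepsilon/2)s\label{e4}
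\end{equation}
fails with probability at most $\exp(-\varepsilon^2s/18)$.

Since $h$ is injective, at most $9q$ colors either belong to $C_0$ or are
mapped by $h$ to $V(X)$ or to a colored triple. Also, at most three colors
are mapped to any one part. As $q$ is large,
$$
A\exp(-\varepsilon^2s/18)+\frac{9qs+3s^2}{N}<1.
$$
We can therefore choose the colors $\gamma_i$ outside $C_0$ so
that~(\ref{e4}) holds for every triple, and so that the vertices
$h(\gamma_i)$ lie in $s$ different uncolored parts of $K_{3*A,1*B}$.

Color $h(\gamma_i)$ with $\gamma_i$ for every $i$. Next, color the $q$
vertices of $X$ with distinct unused colors from their lists. Some triples
now have exactly two uncolored vertices. As long as the remaining lists of
such a pair have a common color, use that color on both vertices. Suppose
that this is done $j\le s$ times. The pairs that are left have disjoint
lists, so (b) holds. The number of colors used is $\nu+s+q+j\le3s$.

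Each $\gamma_i$ either removes a part of size one or turns a triple into a
pair, and so it decreases the number of parts plus the number of triples by
one. Hence $M=2A+B-2\nu-s-j$. By~(\ref{e4}), the sizes of the lists on each
remaining triple sum to at least
$$
3k-3\nu-(2-\varepsilon/2)s-2q-2j
=2M+\nu+2t+\varepsilon s/2-2q\ge2M,
$$
where we used $s=q^2$. Again Lemma~\ref{l23} applies.

\medskip
In both cases $G$ has an $L$-coloring, contrary to the choice of $L$. $\Box$

\section{The choosability of graphs with independence number three}

In this section we prove Theorem~\ref{t13}. The reduction starts from the
following problem, which is similar to the min-max clique problem of Ko and
Lin~\cite{KL}.

\vspace{3mm}
\noindent
{\bf SELECTED INDEPENDENT SET (SIS)}\\
INSTANCE: A graph $F$ of maximum degree at most three, a partition of $V(F)$
into {\em groups} of size one or two, and an integer $\kappa$ with
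$0\le\kappa\le|V(F)|$.\\
QUESTION: Does every {\em selection}, that is, every set consisting of one
vertex from each group, contain an independent set of size $\kappa$?

\begin{lemma}
\label{l31}
{\bf SIS} is $\Pi_2^p$-hard.
\end{lemma}
{\bf Proof}\,
By~\cite[Lemma 3.1]{G}, it is $\Pi_2^p$-complete to decide the truth of an
expression
$\forall u_1\cdots\forall u_i\,\exists v_1\cdots\exists v_j\,\Phi$, where
$\Phi$ is in conjunctive normal form, each clause has three distinct
variables, and each variable occurs in at most three clauses. Repeatedly
delete any existential variable which does not occur with both signs,
together with its clauses. This preserves the truth value, and afterwards
each existential literal occurs at most twice.

We adapt the usual reduction from satisfiability to independent set. The
graph $F$ has a vertex for each literal, and the two literals of each
existential variable are adjacent. For each clause it has a triangle, whose
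vertices are the three occurrences of literals in that clause. An occurrence
of a literal is also adjacent to the vertex of the opposite literal. The
maximum degree is at most three. The two literals of each universal variable
form a group, and all other groups have size one. Let $\kappa$ be the number
of variables plus the number of clauses.

A selection amounts to a truth assignment to the universal variables. It is
the union of $\kappa$ cliques, one for each variable and one for each clause.
An independent set of size $\kappa$ in it therefore chooses a true literal
for each variable, and an occurrence of a true literal in each clause. Such a
set exists exactly when the assignment extends to one satisfying $\Phi$.
$\Box$

\medskip
We now describe the gadgets. A {\em transversal} of a graph is a set of
vertices which meets every triangle in exactly one vertex. Given a map from
the vertices to $\{1,2,3\}$, a triangle is {\em rainbow} if its vertices
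receive three different values.

Take the Heawood graph, which is cubic and bipartite, has $14$ vertices, and
has girth six. Delete one edge, and attach a pendant edge at each of its two
ends. The line graph of the resulting graph is called a {\em link}, and the
two pendant edges are the {\em ends} of the link. A link has $14$ triangles,
one for each vertex of the Heawood graph. It has no $4$-cycle, and its ends
are at distance at least six. It has two further properties.
\begin{enumerate}
\item[(L1)]
A transversal contains either both ends or neither. Indeed, each color class
of the Heawood graph gives seven triangles. These cover every vertex of the
link exactly once, except for one of the ends, and the two classes miss
different ends. So a transversal has seven vertices when either end is
disregarded.
\item[(L2)]
For each $i\in\{1,2,3\}$ there is a map which gives both ends the value $i$
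and makes all triangles rainbow. It is obtained from a proper
$3$-edge-coloring of the Heawood graph.
\end{enumerate}

The graph $Q$ is built on eight vertices $x_0,y_0,z_0,x_1,y_1,z_1,u,w$. It
consists of the three triangles
$$
T_0=\{x_0,y_0,z_0\},\qquad T_1=\{x_1,y_1,z_1\},\qquad\{z_0,u,w\},
$$
and of three links, otherwise disjoint from these vertices and from each
other. The ends of the links are $x_0,x_1$, then $y_0,y_1$, and then $u,z_1$.
The graph $Q$ has $45$ triangles and no $4$-cycle. None of its triangles
meets both $T_0$ and $T_1$.

\begin{lemma}
\label{l32}
No transversal of $Q$ contains $z_0$. On the other hand, for each
$i\in\{0,1\}$ there is a map $V(Q)\to\{1,2,3\}$ under which every triangle
other than $T_i$ is rainbow, and $x_0,y_0$ receive any two prescribed
distinct values.
\end{lemma}
{\bf Proof}\,
A transversal containing $z_0$ avoids $x_0,y_0$ and $u$. By (L1) it also
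avoids $x_1,y_1$ and $z_1$, and so it misses $T_1$. This is impossible.

For the second assertion, give $x_0,x_1$ the value $1$, and give $y_0,y_1,w$
the value $2$. If $i=0$, give $z_0$ the value $1$ and $u,z_1$ the value $3$.
If $i=1$, give $z_0$ the value $3$ and $u,z_1$ the value $1$. Extend the map
to the links by (L2), and permute the three values as required. $\Box$

\medskip
From now on let $\varepsilon=1/540$.

\begin{lemma}
\label{l33}
Let $k$ and $q$ be positive integers with $6q\le\varepsilon k$. Suppose that
the vertices of $Q$ have lists of size $k$, taken from a set of
$N\le(1+\varepsilon)3k/2$ colors. Then the three lists on some triangle of
$Q$ have at least $3q$ colors in common.
\end{lemma}
{\bf Proof}\,
Suppose not. Fix a triangle, and let $n_j$ be the number of colors lying in
exactly $j$ of its lists. Then $n_3<3q$ and $2N-3k=2n_0+n_1-n_3$. Hence
$$
n_0+n_1+n_3\le2N-3k+2n_3\le3\varepsilon k+6q\le4\varepsilon k.
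$$
It follows that all but at most $45\cdot4\varepsilon k=k/3$ colors lie in
exactly two lists of every triangle of $Q$.

The same identity gives $2N\ge3k-3q$, so that $N-k>k/3$. Thus one of the
colors lying in exactly two lists of every triangle is absent from the list
of $z_0$. The vertices whose lists do not contain this color form a
transversal containing $z_0$. This contradicts Lemma~\ref{l32}. $\Box$

\medskip
\noindent
{\bf Proof of Theorem~\ref{t13}}\,
Fix an integer $c\ge\max\{5,3/\delta\}$. We transform {\bf SIS} to
{\bf CHOOSABILITY}. Let $F$, its groups and $\kappa$ be an instance of
{\bf SIS}.

First subdivide each edge of $F$ with four new vertices, each forming a group
by itself. Call the resulting graph $F'$, and put $\kappa'=\kappa+2|E(F)|$.
This raises the independence number of every selection by exactly $2|E(F)|$,
as in the subdivision argument of Poljak~\cite{P}. Indeed, the four new
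vertices of an edge can contribute two vertices to an independent set, unless
both ends of the edge are in the set. In that case they contribute at most
one, and one end can be exchanged for a second new vertex. So $F'$ and
$\kappa'$ form an equivalent instance.

Take a copy of $Q$ for each group of $F'$. If the group is $\{v\}$, let
$T(v)$ be the triangle $T_0$ of this copy. If it is $\{v,v'\}$, let $T(v)$
and $T(v')$ be its triangles $T_0$ and $T_1$. For each edge $vv'$ of $F'$,
identify a vertex of $T(v)$ with a vertex of $T(v')$. Use each vertex of a
copy in at most one identification, which is possible since $F'$ has maximum
degree at most three. When $v$ is a subdividing vertex, use the vertices
$x_0$ and $y_0$ of $T(v)$. Then for distinct $v$ and $v'$, the triangles
$T(v)$ and $T(v')$ intersect if and only if $vv'\in E(F')$.

Add isolated vertices to obtain a graph $X_0$ whose order is sufficiently
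large and has the same parity as $\kappa'$. Finally, join every two vertices
of $X_0$ by a new path of length five. Call the resulting graph $X$, let $q$
be its order, and put
$$
t=(q-\kappa')/2.
$$
This is an integer between $0$ and $q$. The output of the reduction is the
graph $G=G(X,t)$ and the integer $k$ of Definition~\ref{d24}. They can be
computed in polynomial time.

We check that $G$ belongs to the required class. A cycle of $X_0$ which is
not contained in one copy of $Q$ passes through all four copies belonging to
the subdividing vertices of some edge of $F$, and uses at least one more
edge. Its length is therefore at least five. A cycle using one of the new
paths has length at least six. Thus $X$ has no $4$-cycle, and each of its
triangles lies in a copy of $Q$. The complement of $G$ is the disjoint union
of $X$, of $A$ triangles and of $B$ isolated vertices, so it has no $4$-cycle
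either. The complements of $4P_1$, $2P_1+P_2$ and $2P_2$ all contain a
$4$-cycle, so none of these graphs is an induced subgraph of $G$. If
$n=|V(G)|$, then $n\ge q^c$ and
$$
n-2\chi(G)\le(3A+B+q)-2(A+B)\le9q^2+2+q\le q^3\le n^{\delta}.
$$

Suppose first that every selection of $F'$ contains an independent set of
size $\kappa'$. We verify the hypothesis of Lemma~\ref{l26}. Consider lists
of size $k$ on $V(X)$ which use at most $(1+\varepsilon)3k/2$ colors. Any two
of these lists have at least $2k-(1+\varepsilon)3k/2\ge k/4\ge3q$ colors in
common. By Lemma~\ref{l33}, we can choose in each copy of $Q$ a triangle
whose lists have at least $3q$ colors in common. This triangle meets at most
one of $T_0$ and $T_1$. Hence the corresponding group has a vertex $v$ such
that all identified vertices of the chosen triangle lie in $T(v)$.

These vertices $v$ form a selection, which contains an independent set of
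size $\kappa'$. The $\kappa'$ chosen triangles corresponding to this set are
pairwise disjoint. They leave an even number of vertices of $X_0$ uncovered.
Pair these vertices arbitrarily, and for each pair take the perfect matching
of the path of length five joining it. On every other new path, match the
four inner vertices by two edges. We obtain a partition of $V(X)$ into
$$
\kappa'+(q-3\kappa')/2=t
$$
cliques, each with at least $3q$ common colors. By Lemma~\ref{l26}, $G$ is
$k$-choosable.

Suppose next that some selection $\Sigma$ of $F'$ contains no independent set
of size $\kappa'$. We define $\varphi:V(X)\to\{1,2,3\}$ so that every
triangle which is not rainbow has the form $T(v)$ with $v\in\Sigma$. The
copies of $Q$ belonging to the original groups of $F$ are pairwise disjoint,
and we apply Lemma~\ref{l32} to each of them separately. An edge of $F$ gives
a sequence of five identified vertices, of which only the first and the last
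have received values. Give values to the other three so that consecutive
vertices of the sequence receive different values. By Lemma~\ref{l32} with
$i=0$, these values extend to the four copies of $Q$ along this edge. Define
$\varphi$ arbitrarily on all remaining vertices.

Consider a partition of $V(X)$ into cliques, none of which is a rainbow
triangle. Its triangles correspond to an independent set in $\Sigma$, so
their number $j$ is less than $\kappa'$. All its other cliques have at most
two vertices. The number of cliques is therefore at least
$$
j+(q-3j)/2=(q-j)/2>t.
$$
By Lemma~\ref{l25}, $G$ is not $k$-choosable. $\Box$

\section{The choosability of graphs of large girth}

In this section we prove Theorems~\ref{t14} and~\ref{t12}. We reduce from the
following problem, which Szeider~\cite{S} proved to be $\Pi_2^p$-complete.

\vspace{3mm}
\noindent
{\bf VAR-SATISFIABILITY}\\
INSTANCE: A formula $\Phi$ in conjunctive normal form.\\
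QUESTION: Does $\Phi$ remain satisfiable however the signs of the individual
occurrences of its variables are changed?

\vspace{3mm}
\noindent
We may assume that no clause is empty. A clause excludes exactly one
assignment to its variables, and its signs determine which one. So the
question is whether, for every choice of one forbidden assignment for each
clause, some truth assignment avoids all of them.

The first lemma is the case of trees in the characterization of
degree-choosable graphs~\cite{ERT}.

\begin{lemma}
\label{l41}
Let $Y$ be a tree with lists satisfying $|L(v)|\ge\deg(v)$ for all $v$. Then
$Y$ has no $L$-coloring if and only if its edges can be labeled with colors
so that, at each vertex $v$, the labels are distinct and form the set $L(v)$.
\end{lemma}
{\bf Proof}\,
Given such a labeling, an $L$-coloring would assign to each vertex an
incident edge, with no edge assigned twice. This is impossible in a tree.

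We prove the converse by induction, the case of one vertex being trivial.
Suppose that there is no $L$-coloring, and let $v$ be a leaf with neighbor
$u$. If $|L(v)|\ge2$, we can color greedily in order of decreasing distance
from $v$. Hence $L(v)=\{\gamma\}$ for some $\gamma$. Delete $v$, remove
$\gamma$ from $L(u)$, and apply the induction hypothesis. It shows that
$|L(u)-\{\gamma\}|=\deg(u)-1$, so $\gamma\in L(u)$. Label $uv$ with $\gamma$.
$\Box$

\begin{lemma}
\label{l42}
For every $g$ there are a $3$-choosable bipartite graph $W$ of girth at least
$g$, a vertex $u$ of $W$, and an assignment of lists of size three under
which all colorings of $W$ give $u$ the same color.
\end{lemma}
{\bf Proof}\,
There are bipartite graphs of girth at least $g$ which are not
$3$-choosable~\cite[Theorem 1.2]{AKRWZ}. Let $J$ be one which is minimal
under taking subgraphs, and let $L$ be an assignment of lists of size three
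for which $J$ has no coloring. Since $J$ is connected and bipartite, it has
an edge $uv$ with $L(u)\ne L(v)$. The graph $W_0=J-uv$ is $3$-choosable.
Every $L$-coloring of it gives $u$ and $v$ the same color, so some color of
$L(u)$ is never used on $u$.

If some assignment of lists of size three to $W_0$ allows only one color at
$u$, take $W=W_0$. Otherwise every such assignment allows at least two colors
at $u$. In this case let $W$ consist of two copies of $W_0$ with their
vertices $u$ identified. Two subsets of size two in a list of size three
intersect, so $W$ is $3$-choosable. Use $L$ on both copies, renaming the
colors so that the lists of $u$ agree and the two copies exclude different
colors at $u$. Then only one color is possible at $u$. $\Box$

\medskip
\noindent
{\bf Proof of Theorem~\ref{t14}}\,
We may assume that $g\ge3$. Let $\Phi$ be an instance of
{\bf VAR-SATISFIABILITY}. We first construct a graph $G$ and a function
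$f:V(G)\to\{1,2,3\}$.

Each variable is a vertex of $G$, on which $f$ takes the value $2$. For a
clause with variables $x_1,\ldots,x_r$, add a path
$c_1d_1c_2\cdots d_{r-1}c_r$ and new vertices $w_1,\ldots,w_r$, with $w_i$
adjacent to $c_i$. Join $w_i$ to $x_i$ by two new internally disjoint paths
of length $2g$. (These play the role of the parallel paths in the
half-propagators of~\cite{ERT,G}.) The vertices added for the clause induce a
tree. On each of them, let $f$ be its degree in $G$, which is at most three.
The graph $G$ is bipartite and has girth at least $g$.

Consider lists of sizes $f$. By Lemma~\ref{l41}, a coloring of
$x_1,\ldots,x_r$ fails to extend to the tree of the clause exactly when the
edges meeting this tree have a labeling with two properties:
\begin{itemize}
\item at each vertex of the tree, the labels are distinct and form its list;
\item the two edges at $x_i$ are labeled with the color of $x_i$, for each
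$i$.
\end{itemize}

We claim that at most one coloring of $x_1,\ldots,x_r$ fails to extend.
Suppose that two do, and that they give $x_i$ different colors $\gamma$ and
$\gamma'$. Follow either path from $x_i$ to $w_i$. The list of its first
inner vertex contains both colors, and so equals $\{\gamma,\gamma'\}$. The
two labelings therefore give the second edge the labels $\gamma'$ and
$\gamma$, respectively. Continuing in this way, we see that the labels
alternate between $\gamma$ and $\gamma'$ along the path. The two paths have
the same length, so the first labeling gives their last edges the same label.
These edges meet at $w_i$, which is a contradiction. This proves the claim.

If $\Phi$ is a positive instance, identify the two colors of each variable
with the truth values. By the claim, each clause forbids at most one
assignment to its variables. Some truth assignment avoids all the forbidden
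ones, and it extends to a coloring of $G$. Thus $G$ is $f$-choosable.

If $\Phi$ is a negative instance, choose forbidden assignments for the
clauses which cannot all be avoided. Give each variable the list $\{0,1\}$.
For each clause, label its two edges at $x_i$ with the forbidden value of
$x_i$, and label its other edges with distinct new colors. Give each vertex
of its tree the list of the labels at that vertex. These lists have sizes
$f$, and they admit no coloring.

It remains to make all lists have size three. We do this by attaching pendant
gadgets, as in~\cite[Section 4]{G}. Obtain $G'$ from $G$ by adding, for each
vertex $v$, exactly $3-f(v)$ disjoint copies of the graph $W$ of
Lemma~\ref{l42}, and joining $v$ to the vertex $u$ of each copy. The joining
edges are bridges, so $G'$ is bipartite and has girth at least $g$.

If $G$ is $f$-choosable, then $G'$ is $3$-choosable: color the copies of $W$
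first, after which each vertex $v$ of $G$ has at least $f(v)$ available
colors. Conversely, suppose that $G$ has no coloring from some lists of sizes
$f$. Add $3-f(v)$ new colors to the list of each vertex $v$, and choose lists
on the copies of $W$ attached to $v$ which force these colors on their
vertices $u$. Then $G'$ has no coloring. Hence $G'$ is $3$-choosable if and
only if $\Phi$ is a positive instance. $\Box$

\medskip
\noindent
{\bf Proof of Theorem~\ref{t12}}\,
If $H$ contains a cycle, apply Theorem~\ref{t14} with $g>|V(H)|$. Suppose
that $H$ is a forest. By Theorem~\ref{t13}, it suffices to show that $H$
contains $4P_1$, $2P_1+P_2$ or $2P_2$ as an induced subgraph.

Every forest with at most three vertices is an induced subgraph of $K_{1,3}$,
$P_1+P_3$ or $P_4$. The forests with four vertices are these three graphs,
together with $4P_1$, $2P_1+P_2$ and $2P_2$. We may therefore assume that $H$
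has at least five vertices, and so it has an independent set $S$ of size
three. If some other vertex has at most one neighbor in $S$, we obtain an
induced $4P_1$ or $2P_1+P_2$. Otherwise, take two vertices outside $S$. Each
has at least two neighbors in $S$. Since $H$ has no cycle, together with $S$
they induce $P_5$, which contains an induced $2P_2$. $\Box$

\end{document}
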